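# ON CANONICAL AND ADMISSIBLE GAUGES IN THE LARGE

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gogilidze, Khvedelidze and Pervushin called a gauge *canonical* if it depends only on the coordinates conjugate to the abelianized constraints, and proposed a local test for this property. We obtain a necessary and sufficient criterion, valid on the whole constraint surface. It applies to finite-dimensional systems with regular first class constraints whose gauge orbits form a fibre bundle, or which have a Lagrange multiplier among their coordinates.

Up to an invertible recombination of the gauge conditions, a gauge is canonical if and only if the orbits are noncompact and the Faddeev–Popov matrix extends from the gauge surface to a continuous invertible matrix on the constraint surface. Consequently every admissible gauge is canonical. The converse fails, and the earlier test is neither necessary nor sufficient for admissibility. The results are illustrated by the Christ and Lee models.

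## I. Introduction

This paper treats the problem of recognizing the gauge conditions that fix only the nonphysical coordinates of a system with first class constraints. The aim is a criterion that is exact and holds on the entire constraint surface.

Two methods of reduction are in use. In the gauge-fixing method [1, 2] the constraints $\varphi_\alpha=0$ are supplemented by conditions $\chi_\alpha=0$ such that

$$\boxed{\ \det\Delta\,\big|_{\varphi=0,\ \chi=0}\neq0,\qquad \Delta_{\alpha\beta}=\{\chi_\alpha,\varphi_\beta\}\ }\tag{1.1}$$

In the gaugeless method [3–5] the constraints are replaced by equivalent commuting ones $\bar P_\alpha$, whose conjugates $\bar Q_\alpha$ are ignorable coordinates.

Gogilidze, Khvedelidze and Pervushin [6] compared the two methods locally. They introduced the canonical gauges, which depend on $\bar Q$ alone, as a subclass of the admissible gauges, which reproduce the true reduced phase space. To recognize them they proposed a condition on the Dirac bracket with the canonical Hamiltonian:

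$$\{\Delta_{\alpha\beta},H_C\}_D\,\big|_{\varphi=0,\ \chi=0}=0.\tag{1.2}$$

A simple system shows that (1.2) does not settle the matter. Let $\varphi=p_1$ and $H_C=p_2^2/2$. The gauge $e^{q_2}q_1=0$ is just $q_1=0$, yet it violates (1.2). The gauge $q_2e^{q_1}-1=0$ satisfies (1.2), yet it imposes the restriction $q_2>0$ on a physical variable.

Later treatments of abelianization [7, 8] are also local, and the criteria for complete gauge fixing in [9, 10] concern infinitesimal gauge transformations. Globally, there is the Gribov–Singer obstruction to admissible gauges [11]. The existence of global variables $\bar Q,\bar P$ has been discussed as a related topological problem [12]. To our knowledge, no exact global criterion for a given gauge to be canonical has been obtained.

We prove that the required condition is

$$\boxed{\ \Delta\big|_{\varphi=0,\ \chi=0}\ \text{ extends to a continuous invertible matrix on }\{\varphi=0\}\ }\tag{1.3}$$

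together with noncompactness of the orbits. Unlike (1.2), it does not involve the Hamiltonian, and it is unchanged by invertible recombinations of the constraints or of the gauge conditions. It implies that, in the large, the inclusion proposed in [6] is reversed: admissible gauges form a subclass of the canonical ones.

The proof belongs to Gromov's theory of the h-principle [13]. Two earlier results are closest to it. Bertelson's theorem on open foliations [14] yields maps that are nonsingular along every leaf, but does not control their zeros. Hector and Peralta-Salas [15] study submersions with a prescribed zero set on a single manifold. We have to prescribe the zeros on all orbits at once, although their number may be infinite and may jump from orbit to orbit. We give a direct proof.

Section II describes the two methods in global terms. Section III proves the criterion and draws its consequences for admissible gauges. Section IV treats the Christ and Lee models.

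## II. Phase space of the constrained system in the large

### A. Constraint surface and gauge orbits

Let $\Gamma$ be a finite-dimensional phase space with symplectic form $\omega$. All objects are $C^\infty$ unless stated otherwise. The constraints $\varphi_1,\dots,\varphi_m$ define a surface $\Gamma_c$, which we take to be connected. On $\Gamma_c$ their differentials are independent and their Poisson brackets vanish.

The fields $X_\alpha=\{\,\cdot\,,\varphi_\alpha\}$ span the kernel of $\omega|_{\Gamma_c}$. Their maximal connected integral manifolds are the *gauge orbits*. A chart $(u_1,\dots,u_m,t)$ on $\Gamma_c$ is *adapted* if the fields $\partial_l=\partial/\partial u_l$ are tangent to the orbits.

Two classes of systems will be considered.

**(B)** The orbits are the fibres of a locally trivial bundle $\Gamma_c\to\Gamma^*$ over a manifold $\Gamma^*$, the reduced phase space. This covers free proper actions of connected gauge groups.

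**(M)** One coordinate $y$ is a multiplier: $\Gamma=\Gamma_0\times T^*\mathbb R$, $\varphi_m=p_y$, and the other constraints are functions on $\Gamma_0$. Then $\Gamma_c=C_0\times\mathbb R$. No assumption is made on the orbits in $C_0$.

### B. The gauge-fixing method

A *gauge* is a map $\chi:\Gamma_c\to\mathbb R^m$ such that $\Delta_{\alpha\beta}=X_\beta\chi_\alpha$ is invertible on the *gauge surface* $\Sigma=\chi^{-1}(0)$. This surface is a closed submanifold of codimension $m$, transverse to the orbits. The Dirac bracket on $\Sigma$ is the Poisson bracket of $\omega|_\Sigma$.

> *A gauge is **admissible** if $\Sigma$ meets every orbit exactly once.*

In case (B) this says that the projection $\Sigma\to\Gamma^*$ is a canonical equivalence.

### C. The gaugeless method

A *global separation* is a set of functions $\bar Q_\alpha,\bar P_\alpha$, defined on a neighbourhood of all of $\Gamma_c$, with

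$$\{\bar Q_\alpha,\bar Q_\beta\}=\{\bar P_\alpha,\bar P_\beta\}=0,\quad \{\bar Q_\alpha,\bar P_\beta\}=\delta_{\alpha\beta},\quad \bar P=\mathcal D\varphi,\quad \det\mathcal D\neq0.\tag{2.1}$$

Near every point these functions can be completed to canonical coordinates by physical pairs $Q^*,P^*$, as in [6]. We do not require $\bar Q$ to be one-to-one on an orbit.

> *A gauge is **canonical** if $\Lambda\chi=\bar Q$ on $\Gamma_c$ for some global separation and some everywhere invertible matrix $\Lambda$.*

The apparently wider form $\Lambda\chi=g(\bar Q)$ is discussed in Section III B.

It is known that an invertible Faddeev–Popov matrix abelianizes the gauge generators (see, e.g., [16]). We need the following form of this fact.

> **Lemma 1.** *A map $F:\Gamma_c\to\mathbb R^m$ is the restriction of $\bar Q$ for some global separation if and only if $\det\|X_\beta F_\alpha\|\ne0$ everywhere on $\Gamma_c$.*

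*Proof.* On $\Gamma_c$, (2.1) gives $\mathcal D_{\gamma\beta}X_\beta\bar Q_\alpha=\delta_{\alpha\gamma}$, which proves necessity.

For the converse, consider on $\Gamma_c\times\mathbb R^m$ the form

$$\Omega=\omega|_{\Gamma_c}+dF_\alpha\wedge dP_\alpha .$$

Locally $(F,t)$ is an adapted chart, and $\omega|_{\Gamma_c}$ is a symplectic form in the variables $t$ alone. So $\Omega$ is symplectic, $(F,P)$ are canonical pairs, and the surface $P=0$ is coisotropic with induced form $\omega|_{\Gamma_c}$.

Gotay's theorem [17] states that two coisotropic embeddings of the same presymplectic manifold have neighbourhoods related by a symplectomorphism that is the identity on that manifold. It carries $(F,P)$ to the required $(\bar Q,\bar P)$. Since $\bar P$ and $\varphi$ are regular equations of the same surface, $\bar P=\mathcal D\varphi$ with $\mathcal D$ invertible near $\Gamma_c$. ∎

Applied to $F=\chi$ in a neighbourhood of $\Sigma$, the lemma shows that *every* gauge is canonical there. The whole content of the notion is therefore global.

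### D. Noncompact orbits

The function $\bar Q_1$ has no critical point on an orbit, so a global separation excludes compact orbits. Some uniformity is needed as well. For $\varphi=p_1+\sqrt2\,p_2$ on $T^*T^2$ no orbit is compact, but $\bar Q$ would have a maximum on the invariant torus $p=0$. We use a variant of Bertelson's openness condition [14].

**(O)** There is a function $f\ge0$ on $\Gamma_c$ which is proper (the sets $f\le c$ are compact) and whose Hessian $X_\alpha X_\beta f$ has a positive eigenvalue wherever all the $X_\alpha f$ vanish.

> **Lemma 2.** *Condition (O) holds in case (M). It holds in case (B) if the orbits are noncompact.*

*Proof.* In case (M) take $f=f_0+y^2$, with $f_0\geq0$ proper on $C_0$.

In case (B) put $\mathcal L=\sum X_\alpha^2$. It suffices to find a proper $f\ge0$ with $\mathcal Lf>0$. For a single orbit this is essentially a theorem of Greene and Wu, and we adapt Demailly's proof [18] to families.

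Take a compact subset of a trivializing neighbourhood in $\Gamma^*$. Over it, $\mathcal L$ is a compact family of elliptic operators on the fibre $E$. The inequalities below are meant for this whole family.

Let $U$ be a coordinate ball in $E$ with compact closure in its chart, and let $U'\subset U$ be a small closed ball. Choose coordinates in which $U=\{|u|<1\}$ and the origin is interior to $U'$. Put $w=-1/(1-|u|^2)$ and $v=e^{\lambda w}$, extended by zero. Then

$$\mathcal Lv=v\Big(\lambda^2\sum(X_\alpha w)^2+\lambda\,\mathcal Lw\Big).$$

On $U\setminus U'$ we have $\sum(X_\alpha w)^2\ge cw^4$ and $|\mathcal Lw|\le c'|w|^3$ with $c>0$. Hence $\mathcal Lv>0$ there for large $\lambda$.

Cover $E$ by a locally finite family of such balls $V_1,V_2,\dots$. Their intersection graph is infinite, connected and locally finite. After any finite set of vertices is deleted, only finitely many vertices lie in finite components. By König's lemma, each $V_j$ therefore begins an infinite chain $U_0=V_j,U_1,\dots$ of distinct, successively overlapping balls, and we can arrange that each ball occurs in only finitely many chains.

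For a given chain choose pairwise disjoint closed balls $U_i'\subset U_i\cap U_{i+1}$, with corresponding functions $v_i$. Put $g_j=\sum c_iv_i$, where $c_0=1$ and each $c_{i+1}>0$ is so large that $\mathcal L(c_iv_i+c_{i+1}v_{i+1})>0$ on $U_i'$. Then $g_j\ge0$ and $\mathcal Lg_j\ge0$, and both inequalities are strict on $V_j$. The locally finite sum $g=\sum a_jg_j$ has $\mathcal Lg>0$, and it is proper if the $a_j>0$ grow fast enough.

Finally, combine these functions $g$ by a locally finite, compactly supported partition of unity on $\Gamma^*$, and add a proper nonnegative function on $\Gamma^*$. The $X_\alpha$ annihilate functions on $\Gamma^*$, so the result is the required $f$. ∎

## III. Conditions for canonical and admissible gauges

### A. The criterion

> **Theorem 1.** *Every canonical gauge satisfies (1.3). Under condition (O), every gauge satisfying (1.3) is canonical.*

Necessity is immediate. If $\bar Q=\Lambda\chi$, then $\Lambda^{-1}\|X_\beta\bar Q_\alpha\|$ is invertible on $\Gamma_c$ and equals $\Delta$ on $\Sigma$.

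For sufficiency, write $dF$ for the differential along the orbits. By Lemma 1 we must find an invertible $\Lambda$ such that $d(\Lambda\chi)$ is invertible everywhere. We use the following terms.

- A *coframe* $A$ is a smooth field of isomorphisms from the tangent spaces of the orbits to $\mathbb R^m$.
- A *pair* $(F,A)$ consists of a map $F=\Lambda\chi$, with $\Lambda$ invertible, and a coframe with $A=dF$ near $\Sigma$.
- The pair is *exact near* a closed set $K$ if $A=dF$ near $K$.
- A *modification relative to* $K$ is a pair $(F',A')$ with $F'=\Lambda'F$, where $\Lambda'$ is invertible and equals $1$ on $K$.

Two remarks will be used repeatedly.

**(R1)** Suppose that on a closed set the segment from a coframe $A$ to $dF$ consists of isomorphisms. Then $A$ can be changed into a coframe equal to $dF$ near that set. One takes $A+\rho(dF-A)$ with a cutoff $\rho$ supported sufficiently near the set.

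**(R2)** Let $F_s$, $0\le s\le1$, be a smooth family of maps, each with zero set $\Sigma$, which is independent of $s$ near $\Sigma$. Then $F_1=\Lambda'F_0$, where $\Lambda'$ is invertible and equals $1$ wherever the family is constant. Indeed, the matrix $B_s=\dot F_sF_s^{T}/|F_s|^2$, extended by zero on $\Sigma$, is smooth and satisfies $\dot F_s=B_sF_s$. It remains to solve $\dot\Lambda_s=B_s\Lambda_s$ with $\Lambda_0=1$.

Smoothing the extension in (1.3) and applying (R1) on $\Sigma$ gives an initial pair $(\chi,A)$. For $m\ge2$ we make it exact first near pieces of hypersurfaces, then on boxes, and then everywhere. The case $m=1$ is treated last.

#### *a) First step: hypersurfaces*

> *Let a pair be exact near a closed set $K$. Let $L$ be a compact subset of the hypersurface $u_m=0$ in an adapted chart $W$. Then some modification relative to $K$ is exact near $K\cup L$.*

This is an instance of Gromov's extension principle [13]. We prove it by Kuiper's corrugations [19], which keep the zeros under control.

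Write $A_l=A(\partial_l)$. For $i=1,\dots,m-1$ in turn, we arrange that $A_l=\partial_lF$ near $L$ for all $l\le i$. Suppose this holds for $l<i$. Take a cutoff $\rho$, compactly supported in $W$ and equal to $1$ near $L$, and put

$$e=\rho\,(\partial_iF-A_i)=\sum_l e_lA_l .$$

The support of $e$ is a compact subset of $W\setminus(K\cup\Sigma)$.

Let $j_0$ be the first positive zero of the Bessel function $J_0(a)=\frac1{2\pi}\int_0^{2\pi}\cos(a\sin s)\,ds$. Choose a function $a$ with $0\le a<j_0$ and compact support in $W\setminus(K\cup\Sigma)$. Take it so close to $j_0$ on the support of $e$ that

$$r=1/J_0(a)>|e_i|+|e_m|\quad\text{throughout }W.$$

The function

$$\gamma(z,s)=r\big[\cos(a\sin s)A_i+\sin(a\sin s)A_m\big]-A_i$$

has zero mean in $s$ and vanishes where $a=0$. Hence $G(z,s)=\int_0^s\gamma(z,s')\,ds'$ is periodic in $s$ and compactly supported in $z$. For large $N$ put $\theta=a\sin(Nu_i)$ and

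$$\begin{aligned}F'&=F+N^{-1}G(z,Nu_i),\\ A_i'&=r(\cos\theta\,A_i+\sin\theta\,A_m)+e,\\ A_m'&=-\sin\theta\,A_i+\cos\theta\,A_m .\end{aligned}\tag{3.1}$$

The other $A_l$ are unchanged. Then

$$\det A'/\det A=r+e_i\cos\theta+e_m\sin\theta\ \ge\ r-|e_i|-|e_m|>0 .\tag{3.2}$$

Thus $A'$ is a coframe. On compact sets, it and its inverse are bounded independently of $N$.

In a fixed neighbourhood of $L$ we have $\partial_iF=A_i+e$, and therefore

$$\partial_lF'=A_l'+O(1/N),\qquad l\le i .$$

Let $\rho'$ be a fixed cutoff, compactly supported in that neighbourhood and equal to $1$ near $L$. For $l\le i$ replace $A_l'$ by $A'_l+\rho'(\partial_lF'-A_l')$. For large $N$ this is still a coframe.

Nothing has changed near $K\cup\Sigma$. The difference $F'-F$ is $O(1/N)$, and it is supported in a fixed compact set on which $F\ne0$. So (R2) applies to $F+s(F'-F)$. This completes the induction.

To correct the last derivative, start from the resulting pair and put

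$$F'=F+N^{-1}\sin(Nu_m)\,\rho\,(A_m-\partial_mF).\tag{3.3}$$

Then $dF'=A$ on $L$, and $F'=F$ near $K\cup\Sigma$. For large $N$ apply (R2) as before, and then (R1) on $K\cup\Sigma\cup L$.

#### *b) Second step: boxes*

Let $m\ge2$. Consider an adapted chart $W=V\times(-1,1)$ with points $(x,y)$, where $y=u_m$. The *segment* of $(x,y)$ is the set $\{(x,sy):0\le s\le1\}$.

> *Let a pair be exact near a closed set $K$ that contains the segment of each point of $K\cap W$. For every compact $Z\subset W$, some modification relative to $K$ is exact near $K\cup Z$.*

Enlarging $Z$, we may take $Z=V_1\times[-b,b]$ with $V_1$ compact. Let $S$ be the union of $V_1\times\{0\}$ and the segments of all points of $\Sigma\cap Z$.

By transversality, $\Sigma\cap Z$ is a finite union of compact pieces of graphs $u=\sigma(t)$. The segments of one piece form a compact subset of the hypersurface $u_1=\sigma_1(t)$. This is where $m\ge2$ is used. Since $u_1-\sigma_1(t)$ can serve as an adapted coordinate, finitely many applications of the first step make the pair exact near $K\cup S$.

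Let $O\supset K\cup S\cup\Sigma$ be an open set on which $A=dF$. Let $T$ be the set of points of $Z$ whose segments lie in $O$. It is relatively open in $Z$. Thus $Z\setminus T$ is compact, and it is disjoint from $K$, from $\Sigma$ and from the plane $y=0$.

Choose $\zeta\ge0$ with compact support in $W\setminus(K\cup\Sigma)$ and equal to $1$ on $Z\setminus T$. Let $\psi_\tau$ be the flow of $-\zeta y\,\partial_y$. It preserves every orbit and is the identity near $K\cup\Sigma$. For $\tau\geq0$ it maps $Z$ into $Z$ and $T$ into $T$.

On $Z\setminus T$ the quantity $|y|$ decreases at a rate bounded away from zero. So $\psi_\tau(Z)\subset T\subset O$ for large $\tau$. Then

$$(F\circ\psi_\tau,\ \psi_\tau^*A)$$

is exact near $K\cup Z$. It is a modification relative to $K$ by (R2), applied to $F\circ\psi_{s\tau}$.

#### *c) Third step: the whole constraint surface*

We follow the bump method of complex analysis [20]. Let $f$ be as in (O), and let $m\ge2$.

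Every point has an adapted chart with $f_y=0$ and $f_{yy}>0$ at that point. Where $df=0$, this follows from (O) by a linear change of the $u_l$. Where $df\ne0$, take $u_1=f$, let $y$ vanish at the point, and replace $u_1$ by $u_1-y^2$.

After shrinking and rescaling, the point lies in a box $W=V\times(-1,1)$, with compact closure in the chart, such that

$$f_{yy}>0\ \text{ on }\overline W,\qquad \pm f_y>0\ \text{ on }\overline V\times\{\pm1\}.\tag{3.4}$$

Suppose the pair is exact near $\{f\le c\}$. Cover the compact set $\{f\le c+1\}$ by such boxes $W_1,\dots,W_k$. Choose functions $\rho_j\ge0$, compactly supported in $W_j$, with $\sum\rho_j\ge1$ on that set. Take $\varepsilon=1/n$, with $n$ an integer so large that all the functions

$$f_j=f-\varepsilon(\rho_1+\dots+\rho_j),\qquad 0\le j\le k,$$

satisfy (3.4) in all the boxes.

For $c\le \ell\le c+1-\varepsilon$ put $K_j=\{f_j\le \ell\}$. Then

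$$K_0=\{f\le \ell\},\qquad K_{j-1}\subset K_j\subset K_{j-1}\cup\operatorname{supp}\rho_j,\qquad K_k\supset\{f\le \ell+\varepsilon\}.$$

In $W_j$ the function $f_{j-1}$ is strictly convex in $y$. It has a unique minimum $y=\mu(x)\in(-1,1)$, which is smooth in $x$. The substitution $y\mapsto(y-\mu)/(1-\mu y)$ moves this minimum to $y=0$, and then $K_{j-1}$ satisfies the hypothesis of the second step.

That step, with $Z=\operatorname{supp}\rho_j$, takes us from $K_{j-1}$ to $K_j$. After $k$ applications the level has risen from $\ell$ to $\ell+\varepsilon$. After $n$ such rounds we have a modification relative to $\{f\le c\}$ that is exact near $\{f\le c+1\}$.

Start from $c=-1$, where the set is empty, and repeat. On each open set $\{f<c\}$ the map $F$ and the matrix $\Lambda$ stop changing after finitely many stages. The limit is a smooth map $F=\Lambda\chi$ with $\Lambda$ and $dF$ invertible everywhere.

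#### *d) The case of one constraint*

Rescale $X=X_1$ by a positive function to make it complete. Along an orbit every critical point of $f$ is a nondegenerate minimum, so there is at most one.

Moreover, $f$ is unbounded on each half-orbit. Otherwise the limit set of that half-orbit would be nonempty, compact and invariant, and the maximum of $f$ on it would contradict (O).

Thus each orbit crosses the hypersurface $Xf=0$ exactly once, and transversally. Integrating from this hypersurface, solve

$$X\nu=\frac{A(X)-X\chi}{\chi}.$$

The right-hand side is smooth because its numerator vanishes near $\Sigma$. Then $X(e^\nu\chi)=e^\nu A(X)\neq0$. Theorem 1 is proved. ∎

### B. Admissible gauges are canonical

> **Theorem 2.** *For a system of class (B) or (M), a gauge is canonical if and only if the orbits are noncompact and (1.3) holds. Every admissible gauge of such a system is canonical.*

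*Proof.* The first assertion combines Theorem 1, Lemma 2 and the first remark of Section II D.

Let $\chi$ be admissible. A smooth map from a compact $m$-manifold without boundary to $\mathbb R^m$, with $0$ as a regular value, has an even number of zeros. Hence no orbit is compact.

Let $\Pi$ send each point of $\Gamma_c$ to the point of $\Sigma$ on its orbit. Locally $\Pi$ is a composition of gauge flows, followed by projection onto $\Sigma$ in an adapted chart. It is therefore smooth, and $\Delta\circ\Pi$ is the extension required in (1.3). ∎

Since $\Sigma$ is a closed submanifold, (1.3) depends only on the homotopy class of the map $\Delta:\Sigma\to GL(m,\mathbb R)$. This gives practical forms of the test.

1. Condition (1.3) requires $\det\Delta$ to have one sign on $\Sigma$. This is also sufficient if $m=1$, if the components of $\Sigma$ are contractible, or if $\Delta$ is locally constant.
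2. It holds whenever $\Delta$ is positive definite on $\Sigma$.
3. For $m=2$ it holds exactly when $\det\Delta$ has one sign and the winding class of $\Delta_{11}+i\Delta_{21}$ in $H^1(\Sigma;\mathbb Z)$ comes from $H^1(\Gamma_c;\mathbb Z)$.

In [6] a canonical gauge may be any function of $\bar Q$. If $\det\Delta$ has one sign, this gives nothing new. Indeed, let $\Lambda\chi=g(\bar Q)$. On $\Sigma$,

$$\Delta=\Lambda^{-1}\,g'(\bar Q)\,\|X_\beta\bar Q_\alpha\| .$$

The values of $\bar Q$ on $\Sigma$ are nondegenerate, hence isolated, zeros of $g$. So $g'(\bar Q)$ is locally constant, with determinant of one sign. It extends to $\Gamma_c$, and (1.3) follows. The remaining gauges, whose determinant takes both signs, are never admissible, since $\Sigma=\Pi(\Gamma_c)$ would then be connected.

The implication from canonical to admissible, asserted locally in [6], does hold when the flows of the $\bar P_\alpha$ on $\Gamma_c$ are complete. They then give a transitive action of $\mathbb R^m$ on each orbit which translates $\bar Q$, so $\bar Q$ has exactly one zero there. Without completeness the implication fails badly, as we now show.

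### C. Canonical gauges with a prescribed slice

> **Theorem 3.** *Consider a system of class (M) with $m\ge2$. Let $\Sigma_0\subset C_0$ be any embedded submanifold of codimension $m-1$ transverse to the orbits, not necessarily closed. There is a canonical gauge whose surface $\Sigma$ is the graph of a function on $\Sigma_0$, and for which $\Delta=1$ on $\Sigma$.*

*Proof.* Take a tubular neighbourhood $O\cong\Sigma_0\times\mathbb R^{m-1}$, with points $(\xi,v)$, such that $\partial/\partial v_\alpha=X_\alpha$ on $\Sigma_0$. Put $h=h_0(\xi)+|v|^2$, where $h_0\ge0$ is proper on $\Sigma_0$.

Let $\eta(s)=\exp\big(s/(1+s)\big)$ for $s>-1$, and $\eta(s)=0$ otherwise. Define

$$\chi=\big(\eta(y-h)\,v,\ \ \eta(y-h)-1\big)\tag{3.5}$$

on $O\times\mathbb R$, and $\chi=(0,-1)$ elsewhere. This map is smooth: for $y<c$ it differs from the constant only over the compact set $\{h\le c+1\}\subset O$.

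Its zeros are $v=0$, $y=h_0(\xi)$. There $\eta=\eta'=1$ and $X_\alpha h=0$, so $\Delta=1$. Theorem 2 applies. ∎

All these gauges satisfy (1.2) for every Hamiltonian, however many orbits $\Sigma_0$ misses or meets repeatedly. The theorem also has a positive consequence.

> **Corollary.** *Suppose in addition that the orbits in $C_0$ form a bundle over $\Gamma^*$. Then some canonical gauge meets no orbit twice and misses only a closed set of orbits of codimension at least two. It contains almost every physical trajectory in its entirety.*

*Proof.* Triangulate $\Gamma^*$ smoothly, and let $Y$ be the union of the simplices of codimension at least two. The complement of $Y$ deformation retracts onto a graph. The fibres are connected, so the bundle has a smooth section over this complement. Apply Theorem 3 to its image.

The points whose trajectories meet $Y$ lie in countably many smooth images of manifolds of dimension less than $\dim\Gamma^*$. They form a set of measure zero. ∎

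## IV. Christ and Lee models

### A. Abelian model

In the planar model [21, 6], with the origin removed, the constraints are $p_y$ and the angular momentum $P_\Theta$. The physical Hamiltonian is $P_R^2/2+V(R^2)$. Put

$$z=e^{y+i\Theta},\qquad w=\ln R+iP_R,$$

so that $\Gamma_c=\{(z,w)\in\mathbb C^2:z\ne0\}$. Write a gauge as $\chi=\chi_1+i\chi_2$. If $\chi$ is holomorphic in $z$, then $\Delta$ is the real matrix of multiplication by $z\,\partial\chi/\partial z$.

*i. An admissible gauge rejected by (1.2).* The gauge $\chi=R(z-1)$ is admissible and canonical. But $\Delta=R$ on $\Sigma$, so $\{\Delta,H_C\}_D=P_R$.

*ii. A nonadmissible gauge accepted by (1.2).* Let $a(R)$ vanish for $R\le R_0$ and be positive for $R>R_0$, where $R_0>0$. The gauge $\chi=a(R)z-1$ has $\Delta=1$ on $\Sigma$ and is canonical. It forces $R>R_0$, which is the kind of restriction that (1.2) was used to exclude in [6].

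*iii. A noncanonical gauge with positive determinant.* Take

$$\chi=s^2-\frac{w}{1+|w|^2},\qquad s=|w|^2z-1 .\tag{4.1}$$

There are no zeros at $w=0$. Over $w\neq0$ the surface $\Sigma$ is a connected double cover, on which $0<|s|<1$. There $\Delta=2s(1+s)\ne0$, so $\det\Delta>0$.

The loop

$$w=e^{2i\tau},\qquad z=1+e^{i\tau}/\sqrt2,\qquad 0\le\tau\le2\pi,$$

lies in $\Sigma$ and is contractible in $\Gamma_c$. Along it $\Delta$ winds once around zero. So (1.3) fails, and no recombination of (4.1) is a function of global ignorable coordinates alone.

### B. Non-Abelian model

Consider the version with three vectors,

$$L=\tfrac12\sum_{a=1}^3\big(\dot{\mathbf x}_a-\mathbf y\times\mathbf x_a\big)^2-V,$$

where $V$ is rotation invariant. The six constraints are $\sum_a\mathbf x_a\times\mathbf p_a=0$ and $\mathbf p_y=0$. Let $x$ be the matrix with columns $\mathbf x_a$. We keep the configurations of rank at least two, on which $SO(3)$ acts freely.

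*i. There is no admissible gauge.* The excluded matrices have codimension four, so $\Gamma_c$ is simply connected. An admissible gauge would give $\Gamma_c\cong\Gamma^*\times SO(3)\times\mathbb R^3$, which is not simply connected. This is the argument of Singer [11].

*ii. There is a canonical gauge without copies.* We start from the symmetric gauge used in [22]. Put $M=(\operatorname{tr}x)\,1-(x+x^T)/2$. Let $b=\exp(-1/\det M)$ where $M$ is positive definite, and $b=0$ elsewhere. The function $b$ is smooth. Take

$$\chi_i=\epsilon_{ijk}x_{kj}\ \ (i=1,2,3),\qquad \chi_4=y_1,\quad\chi_5=y_2,\quad\chi_6=b\,e^{y_3}-1 .\tag{4.2}$$

On $\Sigma$ the matrix $x$ is symmetric, $M>0$, and

$$\Delta=\begin{pmatrix}M&0\\ *&1\end{pmatrix}.$$

The segment from $\Delta$ to the identity consists of invertible matrices. By Theorem 2 the gauge is canonical.

To count its intersections with an orbit, write $x=O_1\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)O_2^T$, with $O_1,O_2\in SO(3)$ and $\lambda_1\ge\lambda_2\ge|\lambda_3|$. A symmetric matrix on the same orbit has square $x^Tx$ and determinant $\det x$. The condition $M>0$ says that the pairwise sums of its eigenvalues are positive.

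The only candidate is therefore $O_2\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)O_2^T$, and it qualifies exactly when $\lambda_2+\lambda_3>0$. So (4.2) meets every orbit once, except those with $\lambda_2=-\lambda_3$. On these $x^Tx$ has a repeated eigenvalue, so they form a set of codimension two.

## V. Concluding remarks

Near its own surface every gauge obeying (1.1) is canonical. For systems of class (B) or (M), the only global obstructions are compactness of the orbits and the homotopy class of the Faddeev–Popov matrix. Condition (1.2) asks this matrix to be constant along the physical motion, whereas the exact requirement is that it extend invertibly over the constraint surface. Admissible gauges always meet this requirement, and canonical gauges can exist where admissible ones do not.

The results have definite limits. The variables $\bar Q,\bar P$ are constructed near $\Gamma_c$, the function $\bar Q$ need not be one-to-one on an orbit, and the flows of $\bar P$ need not be complete. No equivalence of the corresponding quantum theories is claimed. The proof uses regularity of the constraints and local compactness, so singular strata and field theories require a separate treatment.
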